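\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{remark}{\indent Remark}[section]
\newtheorem{assumption}{\indent Assumption}[section]
\newcommand{\pf}{{\it\bfseries Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\jy}{\langle y\rangle}
\allowdisplaybreaks
\begin{document}

\title{\bf Chemotaxis--(Navier--)Stokes system with linear diffusion and prescribed oxygen: finite-time blow-up in three dimensions for scalar sensitivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
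\maketitle

\begin{abstract}
For three-dimensional chemotaxis--Stokes systems with signal consumption, blow-up has been excluded for slow diffusion of porous-medium and $p$-Laplacian type and, recently, for linear diffusion with constant sensitivity. These results assume that no signal enters through the boundary. The original model of Tuval et al.\ prescribes the oxygen concentration at the air--water interface, and its sensitivity depends on that concentration.

We prove that in this setting linear diffusion does not prevent blow-up. The sensitivity is a smooth, bounded, positive scalar function of the signal alone, namely the two-constant receptor law, and the uptake is of Monod type. For an open set of parameters, with small signal diffusivity, we construct smooth solutions of arbitrarily small mass that start from a fluid at rest and blow up at one boundary point at the rate $(T-t)^{-1}$. The result holds for both the Stokes and the Navier--Stokes coupling, and also for linear uptake with a suitable scalar sensitivity. The singularity is a hemispherical band of cells that converges to the boundary point. We obtain it by solving the nonlinear, nonradial system for a backward self-similar profile in a half-space.
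\end{abstract}

\section{Introduction}

Following Tuval et al.\ \cite{Tuval}, bacteria that swim toward oxygen, consume it and stir the surrounding water are described by
\begin{equation}\label{main}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\chi(c)\nabla c),\\
&c_t+u\cdot\nabla c=D\Delta c-nf(c),\\
&u_t+\kappa\,u\cdot\nabla u+\nabla\pi=\Delta u+n\nabla\phi,\qquad \operatorname{div}u=0 .
\end{aligned}\right.
\end{equation}
Here $n$ is the cell density, $c$ the signal, $u$ the fluid velocity, and $D$ the ratio of the signal diffusivity to the cell diffusivity. The Stokes case is $\kappa=0$.

Most of the theory uses a no-flux condition for $c$ and structural hypotheses such as $(\chi f)'\ge0$, which hold for the prototype $\chi\equiv{\rm const}$, $f(c)=c$ \cite{DLM,W12,W16}. In three dimensions these give global weak solutions. Boundedness for large data was first reached by strengthening the cell diffusion. For $\kappa=0$ it holds for every slow porous-medium diffusion \cite{W22,JinPM} and, by the recent work of Jin \cite{JinP}, for $p$-Laplacian diffusion with every $p>2$. Jin singles out the endpoint $p=2$, that is, linear diffusion, as the main unresolved case. For the prototype, Shi, Wang and Yang have now proved global regularity at this endpoint, with Stokes coupling in $\R^3$ \cite{SWY1} and without fluid in bounded domains with Neumann conditions \cite{SWY2}.

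These theorems leave out the supply of oxygen through the boundary, which drives the experiments in \cite{Tuval}. With $c$ prescribed on the boundary, the three-dimensional large-data theory provides weak or generalized solutions \cite{WWX,BW,LW}. The blow-up results in the literature on consumption systems use singular or degenerate ingredients. They concern an elliptic signal equation combined with a singular repulsive sensitivity \cite{WW} or with a diffusivity that decays at high density \cite{AW,W26}, or a singular sensitivity combined with a nondiffusing signal \cite{RZ}. See \cite{JinSS} for further self-similar solutions with singular sensitivity, and \cite{LZ} for blow-up in a fluid when the signal is produced by the cells.

In this paper we show that \eqref{main} itself, with smooth bounded functions $\chi(c)$ and $f(c)$, has solutions that blow up. We work in a bounded domain $\Omega\subset\R^3$ with
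\begin{equation}\label{bc}
(\nabla n-n\chi(c)\nabla c)\cdot\nu=0,\qquad c=1,\qquad u=0\qquad\text{on }\partial\Omega,
\end{equation}
\begin{equation}\label{ic}
(n,c,u)(\cdot,0)=(n_0,c_0,u_0)\qquad\text{in }\Omega .
\end{equation}
Our main example is
\begin{equation}\label{laws}
\chi(c)=\frac1{K_I+c}-\frac1{K_A+c},\qquad f(c)=\frac c{K_I+c},\qquad K_I=\delta k<K_A=k .
\end{equation}
These are the receptor law and the Monod uptake commonly used for migrating bands of {\it E.~coli} \cite{Cremer,NCH}. We have taken the chemotactic coefficient equal to the cell diffusivity and the half-saturation constant equal to $K_I$.

\medskip
{$\bullet$ \bf Methodology: a converging band fed from the boundary.}

\medskip
{\bf (i) The band (Lemma \ref{band}).} We look for $n=\tau^{-1}N(y)$ and $c=\Theta(y)$, where $\tau=T-t$ and $y=x/\sqrt\tau$. If signal diffusion is neglected, the cells can form a thin spherical shell that consumes the signal and follows it inward. This is a converging version of the traveling band of Keller and Segel \cite{KS}. Because $\chi$ is bounded, the band loses cells to its wake, as in \cite{NCH}. A shell at $|y|^2=4S$ loses them at a rate close to $\delta S$, while self-similarity in three dimensions requires the rate $\frac12$. This selects $S\approx1/(2\delta)$.

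\medskip
{\bf (ii) The boundary as a small perturbation (Lemmas \ref{inv}--\ref{decay}).} A few cells reach the center of the shell and would in time exhaust the signal there. A Dirichlet boundary through the center replenishes it, but destroys radial symmetry and creates a boundary layer. Both effects are small. The main difficulty is that the linearized problem is nearly degenerate, because the shell can be displaced almost freely. An exact identity for this displacement shows that the angular mode with eigenvalue $\Lambda$ feeds back on itself with a factor of at most $2/\Lambda+o(1)$. Reflection across the boundary removes the critical value $\Lambda=2$, and Schauder's theorem then gives a profile. A separate energy estimate gives its positivity and decay.

\medskip
{\bf (iii) Finite mass and the fluid (Lemma \ref{lin}).} The profile has only finitely many unstable directions, so it can be cut off and placed in $\Omega$. The fluid is a subcritical perturbation. The idea of this step is familiar from self-similar blow-up in other equations \cite{CRS,LZ}.

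\begin{assumption}\label{ass}
$\Omega\subset\R^3$ is a smooth bounded domain whose boundary has a flat piece: $\Omega\cap\{|x|<r_0\}=\{|x|<r_0,\ x_3>0\}$ for some $r_0>0$. Moreover $\phi\in C^\infty(\overline\Omega)$ and $\kappa\in\R$.
\end{assumption}

\begin{theorem}[Main theorem]\label{thm}
There exist $m\in\mathbb N$ and $\delta_0>0$ with the following property. Let Assumption \ref{ass} hold, let
\begin{equation}\label{par}
0<\delta\le\delta_0,\qquad 0<k\le\delta^m,\qquad e^{-1/(40\delta)}\le D\le k^m,
\end{equation}
and suppose that either

{\rm(I)} $\chi$ and $f$ are given by \eqref{laws}, or

{\rm(II)} $f(c)=c$, and $\chi\in C^\infty([0,1])$ is the nonnegative function defined in Section \ref{sec2}.

\noindent Then for every $\varepsilon>0$ there are $T\in(0,\varepsilon)$ and $n_0,c_0\in C^\infty(\overline\Omega)$, with $n_0\ge0$, $0<c_0\le1$ and $\int_\Omega n_0<\varepsilon$, such that \eqref{main}--\eqref{ic} with $u_0=0$ has a classical solution on $[0,T)$ that satisfies
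\begin{equation}\label{rate}
\lim_{t\nearrow T}\,(T-t)\|n(\cdot,t)\|_{L^\infty(\Omega)}\in(0,\infty).
\end{equation}
As $t\nearrow T$, the functions $(T-t)\,n(\sqrt{T-t}\,y,t)$ and $c(\sqrt{T-t}\,y,t)$ converge locally uniformly in $\{y_3\ge0\}$ to smooth positive profiles. The density stays bounded outside every neighborhood of $x=0$, and $u$ stays bounded in $L^6(\Omega)$.
\end{theorem}

\begin{remark}[scope]
Every sufficiently small $D$ is covered: take $k=\delta^m$ and $D=k^m$. The solution is smooth for $0<t<T$, so restarting it at a positive time gives data that satisfy all compatibility conditions. Both families violate $(\chi f)'\ge0$. The theorem does not decide the Dirichlet problem for the prototype $\chi\equiv{\rm const}$, $f(c)=c$, nor the case $D=1$.
\end{remark}

\begin{remark}[the role of the boundary condition]
A bounded signal profile on all of $\R^3$ satisfies $D\Delta\Theta-\frac y2\cdot\nabla\Theta=Nf(\Theta)\ge0$. Integration against $e^{-|y|^2/(4D)}$ forces $Nf(\Theta)\equiv0$. So a profile of our kind exists neither at an interior point nor, by reflection, at a Neumann boundary.
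\end{remark}

\section{The approximate profile and preliminaries}\label{sec2}

{\bf Notations:}
\begin{itemize}
\item $H=\{y\in\R^3;\ y_3>0\}$, $B_R=H\cap\{|y|<R\}$, $r=|y|$, $s=r^2/4$, $\jy=(1+r^2)^{1/2}$ and $\mu=s^{3/2}e^s$. Primes on radial functions denote $d/ds$. Integrals in $ds$ or $d\sigma$ of functions on $H$ are taken along rays. Note that $\frac y2\cdot\nabla=s\partial_s$.
\item $\cA=\frac y2\cdot\nabla-D\Delta$.
\item $\beta$ is a fixed smooth nondecreasing function with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$.
\item Until the end of the proof of Proposition \ref{key}, functions on $H$ are invariant under rotations about the $y_3$-axis, $C$ denotes absolute constants, and $P$ denotes quantities of the form $k^{-C}$. The constants $C$ do not depend on $m$. We fix $m$ large and then $\delta_0$ small, and $o(1)$ refers to $\delta\to0$, uniformly under \eqref{par}.
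\end{itemize}

For $\xi\ge0$ define $\alpha(\xi)\in(0,1]$ by $\xi=1-\alpha-k\ln\alpha$, so that $\alpha'=-\alpha/(k+\alpha)$. Put
\[
W(\xi)=\delta+(1-\delta)\frac{\alpha(\xi)}{k+\alpha(\xi)}\Big(1-\beta\Big(\frac{\xi-1}{\sqrt k}\Big)\Big).
\]
We describe the coefficients through functions $\omega$, $g$ and $\hat c$, with
\[
\chi=\omega'/\omega,\qquad f=g/\omega .
\]
In case (I), $\omega(c)=\frac{\delta k+c}{k+c}$, $g(c)=\frac c{k+c}$ and $\hat c=\alpha$. In case (II) we set $\hat c(\xi)=\exp(-\int_0^\xi W)$, define $\omega$ by $\omega(\hat c(\xi))=W(\xi)$ and $\omega(0)=\delta$, and put $g(c)=c\,\omega(c)$. This defines $\chi$ in case (II).

\begin{lemma}\label{coef}
In both cases $\omega$ and $g$ are smooth and nondecreasing on $[0,1]$, with $\delta\le\omega\le1$, $0=g(0)\le g\le1$ and $\|\omega\|_{C^2}\le P$. Moreover $\hat c'=-g(\hat c)$, $\hat c(0)=1$ and $|\omega(\hat c)-W|\le D$. The function $W$ is nonincreasing, $|W'|\le C/k$, $|W''|\le P$, $|(\xi-1)W'|\le C\ln\frac1k$, and
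\[
W\ge1-\sqrt k,\quad |(\xi-1)W'|\le\sqrt k\ \text{ on }[0,1-\sqrt k],\qquad W=\delta\ \text{ on }[1+2\sqrt k,\infty).
\]
\end{lemma}

\pf We have $1-\xi\le\alpha\le e^{-(\xi-1)/k}$. Hence the cutoff changes $W$ and its first two derivatives by at most $Pe^{-1/\sqrt k}\le D$. Without the cutoff, $1-W\le k/\alpha$ and $|W'|\le k\alpha/(k+\alpha)^3$. Together with $|\xi-1|\le\alpha+k|\ln\alpha|$, this gives the bounds on $W$. In case (II), $\omega=\delta$ on $[0,\hat c(2)]$ and $|\hat c'|\ge\delta e^{-2}$ on $[0,2]$, which gives the bound on $\omega$. The other claims follow from the definitions. \qed

The pair $\big(\tau^{-1}N(x/\sqrt\tau),\Theta(x/\sqrt\tau)\big)$ solves the first two equations of \eqref{main} in $H$, with $u=0$ and the conditions \eqref{bc}, if $N=\omega(\Theta)e^sz$ and
\begin{equation}\label{prof}
\left\{\begin{aligned}
&\nabla\cdot\big(\omega(\Theta)e^s\nabla z\big)+\tfrac12\omega(\Theta)e^sz=0,\qquad \cA\Theta+e^sz\,g(\Theta)=0&&\text{in }H,\\
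&\partial_3z=0,\qquad\Theta=1&&\text{on }\partial H.
\end{aligned}\right.
\end{equation}
Indeed, $\nabla N-N\chi(\Theta)\nabla\Theta-\frac y2N=\omega(\Theta)e^s\nabla z$ and $\frac y2\cdot\nabla N+N=\nabla\cdot(\frac y2N)-\frac12N$. We first solve a radial problem in which signal diffusion, and consumption near the origin, are dropped.

\begin{lemma}[the radial band]\label{band}
There is a smooth positive decreasing function $z_0$ on $[0,\infty)$ such that
\begin{equation}\label{rad}
(\omega_0\mu z_0')'+\frac{\omega_0\mu z_0}{2s}=0,\qquad\text{where }\ \omega_0=W(\Psi_0),\quad\Psi_0(s)=\int_0^s\beta\zeta_0\frac{d\sigma}\sigma,\quad\zeta_0=e^sz_0 .
\end{equation}
Let $s_-<S<s_+$ be the points at which $\Psi_0$ equals $1-\sqrt k$, $1$ and $1+2\sqrt k$. Then
\[
S=\frac{1+o(1)}{2\delta},\qquad s_+-s_-\le4\sqrt k,\qquad\Psi_0'(S)=\frac{\zeta_0(S)}S=1+o(1).
\]
Furthermore $|z_0'|\le\min\{1,1/s\}z_0$ on $[0,s_-]$, and $|z_0'|\le3z_0$ everywhere. On $[s_+,\infty)$, $z_0$ is a multiple of $z_\infty(s)=s^{-1/2}\int_s^\infty\sigma^{-1/2}e^{-\sigma}d\sigma$.
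\end{lemma}

\pf For $\ell\in[\frac1{4\delta},\frac1\delta]$, solve \eqref{rad} forward in $s$, starting from the solution $z_0=e^{-\ell}\int_0^1e^{-st^2}dt$ on $[0,1]$. The function $q=-\omega_0z_0'/z_0$ satisfies
\[
q'=\frac{\omega_0}{2s}-\Big(1+\frac3{2s}\Big)q+\frac{q^2}{\omega_0},\qquad 0\le q(1)\le\frac12 .
\]
While $\Psi_0\le1-\sqrt k$ we have $1-\sqrt k\le\omega_0\le1$. Then $0$ is a subsolution and $1/(2s)$ is a supersolution for $s\ge1$. So $z_0>0$, $0\le-z_0'/z_0\le1/s$, and $1-2/s\le\Psi_0''/\Psi_0'\le1$ for $s\ge2$. It follows that $s_-=\ell+O(\ln\ell)$ and $\Psi_0'(s_-)=(1+o(1))\Psi_0(s_-)=1+o(1)$. Dropping $q^2/\omega_0$ gives $q(s_-)\ge(1-\sqrt k)\mu(s_-)^{-1}\int_0^{s_-}\frac\mu{2s}ds$. Hence $q(s_-)=(1+o(1))/(2\ell)$.

After $s_-$, as long as $0\le q\le3\delta$, we have $|q'|\le C\delta$ and $|\Psi_0''/\Psi_0'|\le4$. So $s_+$ is reached within a distance $4\sqrt k$, and
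\[
-\frac{z_0'}{z_0}(s_+)=\frac{q(s_+)}\delta=\frac{1+o(1)}{2\delta\ell}.
\]
This quantity is continuous in $\ell$ and runs from $2+o(1)$ to $\frac12+o(1)$. On the other hand, $z_\infty$ solves \eqref{rad} for constant $\omega_0$, and $-z_\infty'/z_\infty=1+O(1/s)$. The two logarithmic derivatives therefore agree at $s_+$ for some $\ell=(1+o(1))/(2\delta)$. For this $\ell$, the solution continues as a multiple of $z_\infty$, with $\omega_0=\delta$. \qed

Define
\[
\rho(s)=\frac{\omega_0\mu z_0^2}{\mu(S)z_0(S)^2},\qquad\langle v,\varphi\rangle_*=S^2\int_0^\infty\frac{\rho v\varphi}{s^2}\,ds,\qquad|v|_*^2=\langle v,v\rangle_* .
\]

\begin{lemma}\label{weight}
We have
\begin{equation}\label{asy}
|1|_*=1+o(1),\qquad|z_0'/z_0|_*=o(1),\qquad S^{-2}\int_0^S\frac{(s\Psi_0')^2}\rho\,ds=1+o(1),
\end{equation}
and, for every $v$,
\begin{equation}\label{hardy}
\int_0^\infty\rho\,(1+s^{-2})(v-v(S))^2ds+\sup_{[1,s_+]}\rho\,(v-v(S))^2\le S^C\int_0^\infty\rho\,v'^2ds .
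\end{equation}
\end{lemma}

\pf On $[0,s_-]$ we have $1\le z_0(s)/z_0(S)\le CS/(1+s)$, and this ratio is $1+o(1)$ when $S-s$ is bounded. For bounded $S-s$, both $\rho$ and $(s\Psi_0')^2/(S^2\rho)$ therefore equal $(1+o(1))e^{s-S}$. The interval $[s_-,s_+]$ contributes $O(\sqrt k/\delta)$ to the integrals, and $\rho\le C\delta e^{S-s}$ beyond it. This gives \eqref{asy}.

Up to factors $S^{\pm C}$, $\rho$ equals $s^{3/2}e^{s-S}$ on $(0,S)$ and $s^{-1/2}e^{S-s}$ on $(S,\infty)$. Thus the products $\int_0^t\rho(1+s^{-2})\cdot\int_t^S\rho^{-1}$ for $t<S$, and $\int_t^\infty\rho\cdot\int_S^t\rho^{-1}$ for $t>S$, are at most $S^C$. This is Muckenhoupt's criterion \cite{Mu} for the integral part of \eqref{hardy}. The supremum is bounded by the Cauchy--Schwarz inequality. \qed

Let $E=e^{(s+S)/2}$. We use the Gaussian spaces of \cite{EK}, normalized at the band: $\cH^0$ has the norm $\|w\|=\|Ew\|_{L^2(H)}$, and its subspace $\cH^1$ has the norm $\|w\|_1=\|E\nabla w\|_{L^2(H)}$. With $U=Ew$,
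\begin{equation}\label{osc}
\|w\|_1^2=\int_H|\nabla U|^2+\Big(\frac{r^2}{16}+\frac34\Big)U^2,\qquad e^sw=e^{(s-S)/2}U .
\end{equation}
In particular the embedding $\cH^1\subset\cH^0$ is compact. Lemma \ref{band} gives
\begin{equation}\label{z0}
E(z_0+|\nabla z_0|)\le Pe^{-|s-S|/3},\qquad e^{s-S}\le\zeta_0\le S^Ce^{s-S}\quad\text{for }s\le S+1 .
\end{equation}
Let $L_0=-(\omega_0e^s)^{-1}\nabla\cdot(\omega_0e^s\nabla\,\cdot\,)$, with the Neumann condition. By \eqref{rad}, $L_0z_0=\frac12z_0$.

\begin{lemma}\label{reg}
For $F\in\cH^0$, the function $w=L_0^{-1}F$ satisfies $\|E\nabla w\|_{L^6}+\|\jy E\nabla w\|_{L^2}\le P\|F\|$.
\end{lemma}

\pf The Lax--Milgram lemma gives $\|w\|_1\le C\delta^{-1}\|F\|$. The even extension of $U=Ew$ solves $-\Delta U+(\frac{r^2}{16}+\frac34)U=E(F+\nabla\ln\omega_0\cdot\nabla w)$. The $L^2$ estimate for the harmonic oscillator then bounds $\nabla^2U$, $\jy\nabla U$ and $\jy^2U$ in $L^2$ by $P\|F\|$. Since $E\nabla w=\nabla U-\frac y4U$, the claim follows. \qed

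We turn to the signal equation. Put $h=(24D+r^2)^{-6}$, $\psi=y_3h$ and $\lambda=r^2/(24D+r^2)$. A direct computation gives
\[
-\tfrac12\nabla\cdot(y\psi)-D\Delta\psi=\big(\tfrac12-\tfrac72\lambda+7\lambda^2\big)\psi\ge\tfrac1{16}\psi .
\]
Integration by parts therefore yields, for bounded $v\in H^1_{loc}(\overline H)$,
\begin{equation}\label{psi}
\frac1{32}\int_Hv^2\psi+D\int_H|\nabla v|^2\psi\le\langle\cA v,v\psi\rangle+\frac D2\int_{\partial H}v^2h .
\end{equation}
In the applications below this is justified by a radial cutoff, since $v$ is bounded and $\psi$ decays rapidly.

\begin{lemma}[the signal equation]\label{sig}
Let $M\ge1$, $Q\ge0$ and $\|\jy^{1/4}Q\|_{L^2(H)}\le M$. There is a unique $\Theta\in H^2_{loc}(\overline H)$ with $0\le\Theta\le1$ that solves $\cA\Theta+Qg(\Theta)=0$ in $H$, with $\Theta=1$ on $\partial H$. On this set of $Q$, the map $Q\mapsto\Theta$ is continuous in $L^2_{loc}(\overline H)$. For $R\ge2$ and $Z\in H^1(H)$,
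\begin{equation}\label{tail}
\int_{H\setminus B_R}\big(Q+D|\nabla\Theta|^2\big)Z^2\le CMR^{-1/6}\|Z\|_{H^1}^2 .
\end{equation}
\end{lemma}

\pf The constants $0$ and $1$ are a subsolution and a supersolution, so we obtain a solution by exhausting $H$ with half-balls. Since $g$ is nondecreasing, \eqref{psi} gives $\int(\Theta_1-\Theta_2)^2\psi\le32\int|Q_1-Q_2|\psi$ for two solutions. This proves uniqueness and continuity.

For $t\in(-1,0)$ put $\tau=-t$, $\bar c=\Theta(x/\sqrt\tau)$ and $F=\tau^{-1}(Qg(\Theta))(x/\sqrt\tau)$. Then $\bar c_t-D\Delta\bar c=-F$ and $\|F\|_{L^2(|x|>1/2)}\le CM\tau^{-1/8}$. Write
\begin{equation}\label{split}
\bar c=1+c_1+c_2,\qquad \partial_tc_1-D\Delta c_1=-F\mathbf 1_{\{|x|>1/2\}},
\end{equation}
where $c_1$ has zero initial and boundary values. By comparison, $-1\le c_1,c_2\le0$. The function $c_2$ vanishes on $\partial H$ and solves the homogeneous equation in $\{|x|>\frac12\}$. Hence $D|\nabla c_2|^2\le C$ for $|x|\ge1$ and $\tau\le\frac12$.

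By maximal regularity in Hilbert spaces \cite{dS}, $D\Delta c_1$ has norm at most $CM$ in $L^6((-1,0);L^2(H))$, uniformly in $D$. We also have $\|\nabla c_1\|_{L^4}^2\le C\|c_1\|_{L^\infty}\|\Delta c_1\|_{L^2}$. So $D\|\nabla c_1\|_{L^4}^2\le CM\tau^{-1/6}$ for some $\tau\in[R^{-2},2R^{-2}]$. Return to the variable $y$ at that time. On $H\setminus B_R$, the function $D|\nabla\Theta|^2$ is then bounded by $CR^{-2}$ plus a function of $L^2$ norm at most $CM\tau^{1/12}$. Since also $\|Q\|_{L^2(H\setminus B_R)}\le MR^{-1/4}$, \eqref{tail} follows from $H^1\subset L^4$. \qed

\section{A priori estimates and the proof of Theorem \ref{thm}}

The main step is the construction of the profile.

\begin{proposition}[self-similar profile]\label{key}
Under \eqref{par}, in both cases {\rm(I)} and {\rm(II)}, problem \eqref{prof} has a solution that is smooth on $\overline H$. It satisfies $0<\Theta<1$ in $H$ and $\partial_3\Theta<0$ on $\partial H$. For some constant $C_*$ depending on the parameters, $N=\omega(\Theta)e^sz$ and $\Theta$ obey
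\[
0<N\le C_*\jy^{-2},\qquad|\nabla\Theta|\le C_*\jy^{-1}\qquad\text{on }\overline H .
\]
\end{proposition}

Lemma \ref{inv} inverts the linearization at the radial band. Lemmas \ref{expand} and \ref{fix} solve a version of \eqref{prof} in which the consumption term is truncated. Lemma \ref{decay} shows that the truncation is inactive.

For $w\in\cH^0$ define
\[
\Psi_1[w]=\int_0^s\beta e^\sigma w\,\frac{d\sigma}\sigma,\qquad\omega_1[w]=W'(\Psi_0)\Psi_1[w],\qquad\mathcal Bw=sz_0'\,\partial_s\frac{\omega_1[w]}{\omega_0},
\]
and put $\cK=L_0^{-1}(\frac12+\mathcal B)$. The functions $\omega_1[w]$ and $\mathcal Bw$ are supported in $\{1\le s\le s_+\}$. By \eqref{osc} and \eqref{z0}, $\|\omega_1[w]\|_{L^2}+\|\mathcal Bw\|\le P\|w\|$. So $\cK$ is compact on $\cH^0$, and Lemma \ref{reg} applies to $\cK w$. Since $L_0z_0=\frac12z_0$, we have for all $\varphi\in\cH^1$
\begin{equation}\label{weakK}
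\int_He^s\Big\{\omega_0\big(\nabla\cK w\cdot\nabla\varphi-\tfrac12w\varphi\big)+\omega_1[w]\big(\nabla z_0\cdot\nabla\varphi-\tfrac12z_0\varphi\big)\Big\}=0 .
\end{equation}

\begin{lemma}[nondegeneracy of the band]\label{inv}
The operator $I-\cK$ is invertible on $\cH^0$, and $\|(I-\cK)^{-1}F\|_1\le P\|F\|_1$ for $F\in\cH^1$.
\end{lemma}

\pf If $(I-\cK)\tilde w=F$, then $w=\cK\tilde w$ solves $(L_0-\frac12-\mathcal B)w=G$ with $G=(\frac12+\mathcal B)F$. By the Fredholm alternative and Lemma \ref{reg}, it suffices to prove $\|w\|\le S^C\|G\|$ for this equation.

{\bf Step 1. The displacement identity.} Extend evenly in $y_3$ and expand in Legendre polynomials of $y_3/r$. Only even degrees $j$ occur, so $\Lambda=j(j+1)$ is either $0$ or at least $6$. The modes decouple, and each satisfies
\[
\mathcal Mw-z_0'\Big(\frac{\omega_1[w]}{\omega_0}\Big)'=\frac Gs,\qquad\mathcal Mw:=-\frac{(\omega_0\mu w')'}{\omega_0\mu}+\Big(\frac\Lambda{4s^2}-\frac1{2s}\Big)w .
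\]
Differentiating \eqref{rad}, after dividing it by $\omega_0\mu$, gives the exact identity
\[
\mathcal Mz_0'-z_0'(\ln\omega_0)''=\frac{(\Lambda-6)z_0'-2z_0}{4s^2}.
\]
Define the displacement $\varsigma$ of the band, and the remainders $v$ and $e$, by
\[
\varsigma=\frac{\Psi_1[w](S)}{\Psi_0'(S)},\qquad w=\varsigma z_0'+z_0v,\qquad e=\omega_1[w]-\varsigma\omega_0'=W'(\Psi_0)\big(\Psi_1[w]-\varsigma\Psi_0'\big).
\]
Put $\mathcal D(\varphi)=S^2\int\rho\varphi'^2ds$ and $\cE(\varphi)^2=\mathcal D(\varphi)+|\varphi|_*^2$. Since $w\in\cH^1$, $\cE(v)$ is finite. Multiplying the equation by $S^2\rho\varphi/z_0$ and using \eqref{rad}, we obtain
\begin{equation}\label{mode}
S^2\!\int\rho v'\varphi'ds+\frac\Lambda4\langle v,\varphi\rangle_*=\frac\varsigma4\Big\langle2+(6-\Lambda)\frac{z_0'}{z_0},\varphi\Big\rangle_*+J_1(\varphi)+J_2(\varphi),
\end{equation}
where
\[
J_1(\varphi)=-S^2\!\int\frac e{\omega_0}\Big(\rho\frac{z_0'}{z_0}\varphi\Big)'ds,\qquad J_2(\varphi)=S^2\!\int\frac{\rho\,G\varphi}{sz_0}\,ds .
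\]

{\bf Step 2. The error terms.} The $\cH^0$ norm of a mode $w$ equals $(\int\rho s^{-1}(w/z_0)^2ds)^{1/2}$ up to factors $S^{\pm C}$. Hence \eqref{hardy} gives
\[
|J_2(\varphi)|\le S^C\|G\|\cE(\varphi),\qquad\|w\|\le S^C(|\varsigma|+\cE(v)).
\]
The function $\Psi_1[w]-\varsigma\Psi_0'$ vanishes at $S$, and its derivative is $\Psi_0'w/z_0-\varsigma\Psi_0''$. On $[1,s_+]$ this derivative is at most $S^C(|\varsigma|+\cE(v))$ in modulus, by \eqref{hardy} and $\Psi_0'\le S^C\sqrt\rho$. On the same interval $|s-S|\le CS|\Psi_0-1|$. Lemma \ref{coef} and $s_+-s_-\le4\sqrt k$ then give $\|(s-S)W'(\Psi_0)\|_{L^2(1,s_+)}\le S^Ck^{1/5}$. Finally, $(\rho z_0'/z_0)'=\rho\,((z_0'/z_0)^2-\frac1{2s})$. Altogether,
\[
|J_1(\varphi)|\le\epsilon\,(|\varsigma|+\cE(v))\,\cE(\varphi),\qquad\epsilon=S^Ck^{1/5}.
\]
By the choice of $m$, $\epsilon$ is smaller than any power of $1/S$ needed below.

{\bf Step 3. The modes $\Lambda\ge6$.} We have $\Psi_1[w](S)=\int_0^S\Psi_0'w/z_0\,ds$. The Cauchy--Schwarz inequality and \eqref{asy} give $|\varsigma|\le(1+o(1))|w/z_0|_*$, and hence $|\varsigma|\le(1+o(1))|v|_*$. Taking $\varphi=v$ in \eqref{mode} yields, uniformly in $\Lambda$,
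\[
\mathcal D(v)+\frac\Lambda4|v|_*^2\le\frac\Lambda4\Big(\frac2\Lambda+o(1)\Big)|v|_*^2+C\epsilon\,\cE(v)^2+S^C\|G\|\cE(v).
\]
Since $2/\Lambda\le1/3$, we conclude that $|\varsigma|+\cE(v)\le S^C\|G\|$.

{\bf Step 4. The mode $\Lambda=0$.} Taking $\varphi=1$ gives $|\varsigma|\le C\epsilon\,\cE(v)+S^C\|G\|$. Taking $\varphi=v-v(S)$ and using \eqref{hardy} gives $\mathcal D(v)^{1/2}\le S^C(|\varsigma|+\epsilon\,\cE(v)+\|G\|)$. The definition of $\varsigma$ implies $|\int_0^S\Psi_0'v\,ds|\le C|\varsigma|$, while $\int_0^S\Psi_0'ds=1$. So $|v(S)|\le C|\varsigma|+S^C\mathcal D(v)^{1/2}$, and
\[
\cE(v)\le S^C\big(|\varsigma|+\epsilon\,\cE(v)+\|G\|\big).
\]
Combined with the bound on $\varsigma$, this again gives $|\varsigma|+\cE(v)\le S^C\|G\|$. Summing over the modes completes the proof. \qed

Now set
\[
\eta=k^{m/10},\qquad R=\eta^{-1/12},\qquad B=\{y\in H;\ s<S+1\}.
\]
Let $\Pi$ be the nearest-point projection, in $L^2(H\setminus B;e^{-s}dy)$, onto the closed convex set
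\[
\mathcal C=\big\{Q\ge0;\ \|\jy^{1/4}Q\|_{H^1(H\setminus B)}\le k^{-1}\big\}.
\]
Given $w$ with $\|w\|_1\le\eta$, put $z=z_0+w$, $\zeta=e^sz$, and
\[
Q=\zeta_+\ \text{ in }B,\qquad Q=\Pi\zeta\ \text{ in }H\setminus B .
\]
By \eqref{osc} and \eqref{z0}, $\|\zeta\|_{H^1(B)}\le S^C$. So Lemma \ref{sig} applies with $M=2/k$. Let $\Theta$ be the resulting signal, and write $\hat\omega=\omega(\Theta)$.

\begin{lemma}\label{expand}
$\|\hat\omega-\omega_0-\omega_1[w]\|_{L^2(B_R)}\le P\eta^{3/2}$ and $\|\hat\omega-\omega_0\|_{L^3(B_R)}\le P\eta^{2/3}$.
\end{lemma}

\pf Put $\Psi=\int_0^s\beta Q\,d\sigma/\sigma$, $\bar\Theta=\hat c(\Psi)$ and $v=\Theta-\bar\Theta$. The function $\Psi$ vanishes for $s\le1$. The $H^1$ bounds for $Q$ in $B$ and in $H\setminus B$ give $\|\nabla\Psi\|_{L^2(B_\varrho)}\le P\varrho^{1/2}$ for $\varrho\ge1$. A jump of $Q$ across $\{s=S+1\}$ does not matter, because $Q$ is integrated along rays. We have $|\nabla\bar\Theta|\le|\nabla\Psi|$ and
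\[
\cA v=-Q\big(g(\Theta)-g(\bar\Theta)\big)-(1-\beta)Qg(\bar\Theta)+D\Delta\bar\Theta .
\]
Insert this into \eqref{psi}. The first term has a favorable sign. The second contributes at most $CD^{-6}\|Q\|_{L^1(s<2)}\le CD^{-6}e^{-S/2}\le CD$, by \eqref{osc}, \eqref{z0} and the lower bound on $D$ in \eqref{par}. After an integration by parts, the third contributes at most $D\int|\nabla v|^2\psi+PD$. The boundary term is at most $CD$, because $v=0$ on $\partial H\cap\{s\le1\}$. Hence $\int v^2\psi\le PD$. Splitting $B_R$ at $y_3=\sqrt D$ and using $D\le\eta^{10}$, we get $\|v\|_{L^2(B_R)}^2\le PR^{12}\sqrt D\le P\eta^4$. By Lemma \ref{coef},
\[
\|\hat\omega-W(\Psi)\|_{L^2(B_R)}\le P\eta^2 .
\]

In $B$ we have $\Psi-\Psi_0=\Psi_1[w]+\int_0^s\beta\zeta_-\,d\sigma/\sigma$. With $U=Ew$, \eqref{osc} and \eqref{z0} give $|\zeta_+-\zeta_0|\le C|U|$ and $\zeta_-\le(e^sw)^2/\zeta_0\le U^2$ there. Taylor's formula therefore shows that, in $B$,
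\[
|W(\Psi)-\omega_0-\omega_1[w]|\le P\int_1^{S+1}U^2\,d\sigma .
\]
The same bound holds outside $B$. Indeed, there $\omega_0=\delta$ and $\omega_1[w]=0$, while $W(\Psi)\ge\delta$ is nonincreasing along rays. Since $\|U\|_{L^4}\le C\eta$, the right-hand side has norm at most $PR^{3/2}\eta^2\le P\eta^{3/2}$ in $L^2(B_R)$. This proves the first estimate. The second follows from it, from $\|\omega_1[w]\|_{L^2}\le P\eta$, and from $|\hat\omega-\omega_0|\le1$. \qed

\begin{lemma}\label{fix}
There is $w$ with $\|w\|_1\le\eta$ such that
\begin{equation}\label{weakz}
\int_H\hat\omega e^s\big(\nabla z\cdot\nabla\varphi-\tfrac12z\varphi\big)=0\qquad\text{for all }\varphi\in\cH^1 .
\end{equation}
\end{lemma}

\pf Given $w$, let $\hat z\in\cH^1$ solve $\int\hat\omega e^s\nabla\hat z\cdot\nabla\varphi=\frac12\int\hat\omega e^sz\varphi$ for all $\varphi\in\cH^1$. Put $d=\hat z-z_0-\cK w$. Subtracting \eqref{weakK} and the equation for $z_0$, we find
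\begin{align*}
\int\hat\omega e^s\nabla d\cdot\nabla\varphi={}&\int e^s(\hat\omega-\omega_0)\big(\tfrac12w\varphi-\nabla\cK w\cdot\nabla\varphi\big)\\
&+\int e^s\big(\hat\omega-\omega_0-\omega_1[w]\big)\big(\tfrac12z_0\varphi-\nabla z_0\cdot\nabla\varphi\big).
\end{align*}
By \eqref{osc} and Lemma \ref{reg}, the function $F=E(|w|+|\nabla\cK w|)$ satisfies $\|F\|_{L^6}+\|\jy F\|_{L^2}\le P\eta$. Using Lemma \ref{expand} in $B_R$ and the weight outside $B_R$, we get
\[
\|(\hat\omega-\omega_0)F\|_{L^2}\le P\eta\,(\eta^{2/3}+R^{-1}).
\]
By Lemma \ref{expand} and \eqref{z0}, the function $(\hat\omega-\omega_0-\omega_1[w])E(z_0+|\nabla z_0|)$ has $L^2$ norm at most $P\eta^{3/2}$. Taking $\varphi=d$ gives $\|d\|_1\le P\eta^{13/12}$.

By Lemma \ref{inv}, for $m$ large, $w\mapsto(I-\cK)^{-1}d$ maps the ball $\{\|w\|_1\le\eta\}$ into itself. This ball is convex and compact in $\cH^0$. The map is continuous in that topology, by the continuity of $\Pi$, Lemma \ref{sig} and dominated convergence. Schauder's theorem gives a fixed point. It satisfies $w-\cK w=\hat z-z_0-\cK w$, that is, $\hat z=z$. \qed

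\begin{lemma}[positivity and decay]\label{decay}
The solution from Lemma \ref{fix} satisfies $\zeta\ge0$ and $\|\jy^{1/4}\zeta\|_{H^1(H)}\le k^{-1}$. Consequently $Q=\zeta$ in $H$.
\end{lemma}

\pf For $\varrho>R$, let $\mathfrak p$ be the continuous radial function that equals $\jy^{1/4}$ for $r\le\varrho$ and is a multiple of $e^{-r^2/8}$ for $r\ge\varrho$. The function $b=\partial_r\ln\mathfrak p$ satisfies $\frac14-b^2-\frac r2b\ge\frac1{10}$. Let $Z$ be either $\mathfrak p\zeta$ or $\mathfrak p\min\{\zeta,0\}$. By \eqref{osc}, both $\nabla Z$ and $\jy Z$ belong to $L^2$. Take $\varphi=\mathfrak pZ$ in \eqref{weakz} and use $e^s\nabla z=\nabla\zeta-\frac y2\zeta$. This gives
\begin{equation}\label{energy}
\int\hat\omega|\nabla Z|^2+\int\hat\omega\Big(\frac14-b^2-\frac r2b\Big)Z^2=\frac14\int\hat\omega\,\nabla\cdot(yZ^2).
\end{equation}
The left-hand side is at least $\frac\delta{10}\|Z\|_{H^1}^2$. In estimating the right-hand side we may assume, by density, that $Z$ is smooth with bounded support. That side then equals $-\frac14\int Z^2y\cdot\nabla\hat\omega$.

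Let $\vartheta$ be a radial cutoff that equals $1$ in $B_{R/2}$ and vanishes outside $B_R$. By Lemma \ref{expand},
\[
\Big|\int\vartheta Z^2y\cdot\nabla(\hat\omega-\omega_0)\Big|=\Big|\int(\hat\omega-\omega_0)\nabla\cdot(y\vartheta Z^2)\Big|\le PR\,\eta^{2/3}\|Z\|_{H^1}^2 .
\]
Moreover $|y\cdot\nabla\omega_0|\le Ck^{-1}\zeta_0\mathbf 1_B$. In the outer region we use the signal equation in the form
\[
-\tfrac y2\cdot\nabla\hat\omega=Q\,\omega'(\Theta)g(\Theta)+D\omega''(\Theta)|\nabla\Theta|^2-D\Delta\hat\omega .
\]
Multiply by $(1-\vartheta)Z^2$ and integrate the last term by parts. The boundary term has a favorable sign, because $\Theta\le1=\Theta|_{\partial H}$ implies $\partial_\nu\hat\omega\ge0$. By Young's inequality and \eqref{tail},
\begin{align*}
-\int(1-\vartheta)Z^2y\cdot\nabla\hat\omega&\le P\int_{H\setminus B_{R/2}}(Q+D|\nabla\Theta|^2)Z^2+PD\|Z\|_{H^1}^2\\
&\le PR^{-1/6}\|Z\|_{H^1}^2 .
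\end{align*}
For $m$ large these errors are absorbed in \eqref{energy}, and we arrive at
\[
\|Z\|_{H^1}^2\le\frac C{\delta k}\int_B\zeta_0Z^2 .
\]
On $\{\zeta<0\}$ we have $\zeta_0\le|e^sw|$, and $\|e^sw\|_{L^2(B)}\le C\eta$. For $Z=\mathfrak p\min\{\zeta,0\}$, the right-hand side is therefore at most $P\eta\|Z\|_{H^1}^2$, so $Z=0$. For $Z=\mathfrak p\zeta$ it is at most $S^Ck^{-1}\le k^{-2}$. Letting $\varrho\to\infty$ gives the stated bound. Thus $\zeta|_{H\setminus B}\in\mathcal C$ and $Q=\zeta$. \qed

{\it\bfseries Proof of Proposition \ref{key}.} By Lemmas \ref{fix} and \ref{decay}, $(z,\Theta)$ is a weak solution of \eqref{prof} with $z\ge0$. Also $z\not\equiv0$, since $\|z_0\|>\eta$. From $\zeta\in L^6$ we get $\Theta\in W^{2,6}_{loc}(\overline H)$, and Schauder estimates then give smoothness on $\overline H$. The strict inequalities follow from the strong maximum principle and Hopf's lemma.

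It remains to prove the pointwise decay, and here constants may depend on all parameters. Let $\bar n=\tau^{-1}N(x/\sqrt\tau)$ with $\tau=-t$. Then $\|\bar n(t)\|_{L^2(|x|>1/2)}\le C\tau^{-1/8}$. In the decomposition \eqref{split},
\[
\|\nabla c_1(t)\|_{L^{7/2}}\le C\int_{-1}^t(t-t')^{-23/28}|t'|^{-1/8}dt'\le C .
\]
So, after even reflection, $\bar n$ solves $\partial_t\bar n=\nabla\cdot(\nabla\bar n-\bar n\,\mathbf b)$ in $\{1<|x|<6\}\times(-\frac12,0)$, with $\mathbf b\in L^\infty_tL^{7/2}_x$ and $\bar n\in L^2$. For a drift in $L^\infty_tL^q_x$ with $q>3$, weak solutions are locally bounded up to the final time in terms of their $L^2$ norm \cite[Ch.~III, \S8]{LSU}. Hence $\bar n\le C$ on $\{2\le|x|\le5\}\times(-\frac14,0)$. The signal equation then gives $|\nabla\bar c|\le C$ on $\{3\le|x|\le4\}\times(-\frac18,0)$. Scaling back yields the two decay estimates. \qed

We now place the profile in $\Omega$. From here on, $\tau=T-t$ with $0\le t<T\le1$, and constants may depend on everything except $T$. Extend $\chi$ and $f$ to smooth compactly supported functions on $\R$, with $f\ge0$ on $[0,\infty)$. Fix $r_1\in(0,r_0/4)$. For $j=1,2,3$, let $\vartheta_j$ be a radial cutoff that equals $1$ for $|x|\le jr_1$ and vanishes for $|x|\ge(j+1)r_1$. Put
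\[
\bar n=\tau^{-1}N(x/\sqrt\tau),\qquad\bar c=\Theta(x/\sqrt\tau),\qquad n_*=\vartheta_3\bar n,\qquad c_*=1+\vartheta_3(\bar c-1).
\]
For $V=(\tilde n,\tilde c)$ and a source $\Sigma=(F,F_0,G)$, the equation $\cP V=\Sigma$ means that, in the mild sense,
\[
\tilde n_t-\Delta\tilde n=-\nabla\cdot F+F_0,\qquad\tilde c_t-D\Delta\tilde c=G,
\]
with $(\nabla\tilde n-F)\cdot\nu=0$ and $\tilde c=0$ on the boundary. For $0<\gamma<\frac14$ define
\begin{align*}
\|V\|_\gamma&=\sup_t\big(\tau^{1-\gamma}\|\tilde n\|_{L^\infty}+\tau^{\frac12-\gamma}\|\nabla\tilde c\|_{L^\infty}+T^{-\gamma}\|\tilde c\|_{L^\infty}\big),\\
|\Sigma|_\gamma&=\sup_t\big(\tau^{\frac32-\gamma}\|F\|_{L^\infty}+\tau^{2-\gamma}\|F_0\|_{L^\infty}+\tau^{1-\gamma}\|G\|_{L^\infty}\big).
\end{align*}
On $\Omega$ and on $H$, for $0<t\le1$, the Neumann and Dirichlet heat kernels obey the standard bound $Ct^{-3/2}e^{-|x-x'|^2/(Ct)}$. Their first spatial derivatives obey the same bound with an extra factor $t^{-1/2}$. Hence $\|V\|_\gamma\le C|\Sigma|_\gamma$ for zero initial data.

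The linearization of the nonlinear terms at $(n_*,c_*)$ is $\cQ=\cQ_0+\cQ_1$, where $\cQ_0V=(0,0,-\tilde nf(c_*))$ and
\[
\cQ_1V=\big(\tilde n\chi(c_*)\nabla c_*+n_*\chi(c_*)\nabla\tilde c+n_*\chi'(c_*)\tilde c\,\nabla c_*,\ 0,\ -n_*f'(c_*)\tilde c\big).
\]
On $H$ we use $(\bar n,\bar c)$ in place of $(n_*,c_*)$. Proposition \ref{key} and the boundary condition give
\begin{equation}\label{back}
n_*+|\nabla c_*|^2\le\frac C{|x|^2+\tau},\qquad|\tilde c|\le|x|\,\|\nabla\tilde c\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lin}
There are $\gamma\in(0,\frac14)$ and a finite-dimensional space $Y\subset C_c^\infty(\overline H)^2$ with the following property. For all small $T$ there is a linear map $\mathcal G:\Sigma\mapsto V$ such that
\[
(\cP-\cQ)V=\Sigma\ \text{ in }\Omega,\qquad\|V\|_\gamma\le C|\Sigma|_\gamma,\qquad(T\tilde n,\tilde c)(\sqrt T\,\cdot\,,0)\in Y .
\]
\end{lemma}

\pf {\bf Step 1. The half-space.} Let $X$ be the Banach space of pairs $(\tilde n,\tilde c)$ with $\tilde n,\nabla\tilde c\in C_0(\overline H)$ and $\tilde c|_{\partial H}=0$, normed by $\|\tilde n\|_{L^\infty}+\|\nabla\tilde c\|_{L^\infty}$. By \eqref{back}, the equation $(\cP-\cQ)V=\Sigma$ is well posed in $X$ on compact time intervals, for sources with compact support in $x$. Let $V_j=(\tau_j\tilde n,\tilde c)(\sqrt{\tau_j}\,\cdot\,,T-\tau_j)$, where $\tau_j=Te^{-j}$. By self-similarity,
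\[
V_{j+1}=\mathcal SV_j+h_j,\qquad\|h_j\|_X\le C\tau_j^\gamma|\Sigma|_\gamma,
\]
for a fixed bounded operator $\mathcal S$ on $X$.

Let $\mathcal S_0$ be the operator obtained by omitting $\cQ_1$. It is triangular, and its diagonal blocks have norms at most $e^{-1}$ and $e^{-1/2}$. The difference $\mathcal S-\mathcal S_0$ is produced by the source $\cQ_1V$. By \eqref{back}, in rescaled variables this source is bounded by $C\jy^{-1}\|V_j\|_X$. So for $V_j$ in a bounded set, the resulting $\tilde n$ and $\nabla\tilde c$ are uniformly H\"older continuous and decay uniformly. Thus $\mathcal S-\mathcal S_0$ is compact, and the essential spectral radius of $\mathcal S$ is at most $e^{-1/2}$.

Choose $\gamma\in(0,\frac14)$ such that $\mathcal S$ has no spectrum of modulus $e^{-\gamma}$. The spectral projection $\Pi_u$ for the spectrum outside that circle has finite rank. Smooth compactly supported pairs are dense in $X$, so $\Pi_u$ maps some space $Y$ of such pairs isomorphically onto its range. Choose $V_0\in Y$ with $\Pi_uV_0=-\sum_{i\ge0}\mathcal S^{-i-1}\Pi_uh_i$. Then
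\[
\Pi_uV_j=-\sum_{i\ge j}\mathcal S^{j-i-1}\Pi_uh_i,\qquad(I-\Pi_u)V_j=(I-\Pi_u)\Big(\mathcal S^jV_0+\sum_{i<j}\mathcal S^{j-i-1}h_i\Big),
\]
and both have norm at most $C\tau_j^\gamma|\Sigma|_\gamma$. This controls the first two terms of $\|V\|_\gamma$. The third follows by integrating the equation for $\tilde c$ in time.

{\bf Step 2. The domain $\Omega$.} Given $\Sigma$ on $\Omega$, let $V^1$ be the solution from Step 1 for the source $\vartheta_1\Sigma$. Let $V^2$ solve the triangular system $(\cP-\cQ_0)V^2=(1-\vartheta_1)\Sigma$ in $\Omega$ with zero initial data. Both have norm at most $C|\Sigma|_\gamma$. The function $V=\vartheta_2V^1+V^2$ solves $(\cP-\cQ)V=\Sigma+\Sigma'$, where $\Sigma'$ consists of $-\cQ_1V^2$ and of commutators with $\vartheta_2$. The boundary conditions are preserved, because $\partial_\nu\vartheta_2=0$.

Let $F^1$ be the flux component of $\cQ V^1$. The three components of the commutator term are
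\[
\big(2\tilde n^1-n_*\chi(c_*)\tilde c^1\big)\nabla\vartheta_2,\qquad F^1\cdot\nabla\vartheta_2+\tilde n^1\Delta\vartheta_2,\qquad-2D\nabla\vartheta_2\cdot\nabla\tilde c^1-D\tilde c^1\Delta\vartheta_2 .
\]
They are supported where $n_*$ and $\nabla c_*$ are bounded, so their $|\cdot|_\gamma$ norm is at most $C\sqrt T|\Sigma|_\gamma$. The same bound holds for $\cQ_1V^2$ in $\{|x|\ge r_1/2\}$. The source $(1-\vartheta_1)\Sigma$ vanishes for $|x|\le r_1$. So the Gaussian bounds give first $|\tilde n^2|\le CT|\Sigma|_\gamma$ for $|x|\le3r_1/4$, and then $|\nabla\tilde c^2|\le CT|\Sigma|_\gamma$ for $|x|\le r_1/2$. With \eqref{back}, this bounds $\cQ_1V^2$ in the remaining region. Hence $|\Sigma'|_\gamma\le C\sqrt T|\Sigma|_\gamma$, and a Neumann series gives $\mathcal G$. For small $T$ the initial value of $V^1$ is supported where $\vartheta_2=1$, so it is also the initial value of $V$. \qed

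{\it\bfseries Proof of Theorem \ref{thm}.} We seek $(n,c)=(n_*,c_*)+V$ with $\|V\|_\gamma\le1$. For such $V$, \eqref{back} gives
\[
\|n\|_{L^\infty}\le C\tau^{-1},\qquad\|\nabla c\|_{L^\infty}\le C\tau^{-1/2},\qquad\|n\|_{L^6}\le C\tau^{\gamma-1}.
\]

{\bf Step 1: the fluid.} Let $A$ be the Stokes operator and $\mathbb P$ the Helmholtz projection. For $0<t\le1$ we have $\|e^{-tA}\mathbb P\|_{L^6\to L^\infty}\le Ct^{-1/4}$ and $\|\nabla e^{-tA}\mathbb P\|_{L^6\to L^6}\le Ct^{-1/2}$ \cite{Giga}. Consider
\[
u(t)=\int_0^te^{-(t-t')A}\,\mathbb P\big(n\nabla\phi-\kappa\,u\cdot\nabla u\big)\,dt'
\]
in the norm $[u]=\sup_t(\tau^{1/4-\gamma}\|u\|_{L^\infty}+\tau^{1/2-\gamma}\|\nabla u\|_{L^6})$. The buoyancy term has norm at most $C$. Also $\|u\cdot\nabla u\|_{L^6}\le T^{\gamma+1/4}[u]^2\tau^{\gamma-1}$. So for small $T$ the contraction principle gives a solution with $[u]\le C$, which depends on $V$ in a Lipschitz way, uniformly in $T$. The same formula gives $\|u\|_{L^6}\le CT^\gamma$.

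{\bf Step 2: the nonlinear problem.} The equations for $n$ and $c$, with their boundary conditions, take the form
\[
(\cP-\cQ)V=\Sigma_0+\Sigma_1(V)+\Sigma_2(V).
\]
The cutoff error $\Sigma_0$ is supported in $\{3r_1\le|x|\le4r_1\}$ and has bounded components, so $|\Sigma_0|_\gamma\le CT^{1-\gamma}$. The transport term is $\Sigma_2=(nu,0,-u\cdot\nabla c)$. By Step 1, its norm and its Lipschitz constant are at most $CT^{1/4}$. Finally, $\Sigma_1$ is the quadratic Taylor remainder. Its flux and its last component are bounded by constant multiples of
\[
|\tilde n||\nabla\tilde c|+|\tilde c|\big(|\tilde n||\nabla c_*|+n_*|\nabla\tilde c|+n_*|\tilde c||\nabla c_*|\big)\qquad\text{and}\qquad|\tilde c|\big(|\tilde n|+n_*|\tilde c|\big),
\]
respectively. By \eqref{back} and $|\tilde c|\le T^\gamma$, the norm and the Lipschitz constant of $\Sigma_1$ are at most $CT^\gamma$. Hence $V\mapsto\mathcal G(\Sigma_0+\Sigma_1+\Sigma_2)$ is a contraction of the unit ball for small $T$. Its fixed point gives a mild solution of \eqref{main}--\eqref{bc} on $[0,T)$ with $u_0=0$. By parabolic regularity this solution is smooth for $0<t<T$.

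{\bf Step 3: the initial data and the blow-up.} In the variable $y=x/\sqrt T$, the initial correction is an element of $Y$ of norm at most $CT^\gamma$, and its second component vanishes on $\partial H$. On the fixed compact support of $Y$, the functions $N$, $\Theta$ and $(1-\Theta)/y_3$ have positive lower bounds. So for small $T$ the data are smooth, with $n_0\ge0$ and $0<c_0\le1$. The maximum principle preserves $n\ge0$ and $0<c\le1$, so the extensions of $\chi$ and $f$ play no role. Moreover
\[
\int_\Omega n_0\le C_*\int_{|x|<4r_1}|x|^{-2}dx+C\sqrt T,
\]
which is less than $\varepsilon$ if we first take $r_1$ small and then $T$ small.

The bounds $|\tilde n|\le\tau^{\gamma-1}$ and $|\tilde c(\sqrt\tau y,t)|\le|y|\tau^\gamma$ give the convergence to $(N,\Theta)$. They also give \eqref{rate}, with limit $\max N$.

Finally, let $\varrho>0$. On $\{|x|\ge\varrho\}$ we have $n\le C\tau^{\gamma-1}$ and $|\nabla c|+|u|\le C\tau^{\gamma-1/2}$. Suppose that $n\le C\tau^{-\lambda}$ on this set. Then Duhamel's formula and the Gaussian bounds give $n\le C(1+\tau^{\gamma/2-\lambda})$ on $\{|x|\ge2\varrho\}$. Finitely many repetitions, starting from an arbitrarily small $\varrho$, show that $n$ is bounded outside every neighborhood of the origin. \qed

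\end{document}
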